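\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pp}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hh}{\dot H^{1/2}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title[2D Vlasov--Navier--Stokes Equations]{Global regularity for the 2D Vlasov--Navier--Stokes equations with critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional incompressible Vlasov--Navier--Stokes equations with the viscous term $\La^\al u$, where $\La=\sqrt{-\De}$. For every $1\le\al<2$ we prove that smooth data of arbitrary size, with bounded particle velocities, generate a unique global classical solution. Earlier large-data results require the full Laplacian, $\al=2$. Our range includes the critical exponent $\al=1$, at which the vorticity estimate uses the entire half derivative that velocity averaging can give to the drag force.
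\end{abstract}

\maketitle

\section{Introduction}

We are concerned with large solutions of the two-dimensional (2D) Vlasov--Navier--Stokes equations with fractional dissipation,
\begin{equation}\label{VNS}
\begin{cases}
\pp_t u+u\cdot\na u+\nu\La^\al u+\na p=F, \qquad \na\cdot u=0,\\
\pp_t f+v\cdot\na_x f+\na_v\cdot\big((u-v)f\big)=0,\\
F(t,x)=\displaystyle\int_{\R^2}\big(v-u(t,x)\big)f(t,x,v)\,dv,\\
u(0,x)=u_0(x),\qquad f(0,x,v)=f_0(x,v),
\end{cases}
\end{equation}
posed for $x,v\in\R^2$ and $t>0$. The unknowns are the fluid velocity $u(t,x)$, the pressure $p(t,x)$ and the density $f(t,x,v)\ge0$ of particles with position $x$ and velocity $v$. The parameters satisfy $\nu>0$ and $0<\al\le2$, and $\La^\al$ is the Fourier multiplier in $x$ with symbol $|k|^\al$. We call $F$ the drag force.

For $\al=2$, \eqref{VNS} is the standard model of a thin spray, that is, a dilute cloud of droplets or dust which exchanges momentum with a viscous fluid through Stokes friction. The exponent $\al=1$ also has a physical meaning. Suppose that the fluid is an incompressible film resting on a deep viscous liquid $\{z<0\}$, as in the theory of Saffman and Delbr\"uck \cite{SD}. The Stokes flow induced below the film is $(e^{z\La}u,0)$, and the stress that it exerts on the film is a multiple of $-\La u$. If the viscosity of the film itself is neglected, particles carried by the film obey \eqref{VNS} with $\al=1$.

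Without particles, the fluid equation is globally regular for every $\al$, and even for $\nu=0$, because the vorticity is transported. The particles destroy this structure. The vorticity $\om=\curl u$ now solves
\begin{equation}\label{vort}
\pp_t\om+u\cdot\na\om+\nu\La^\al\om=\curl F,
\end{equation}
and $\curl F$ contains a full derivative of $f$, for which the Vlasov equation provides no smoothing. It is therefore natural to ask how much dissipation is needed to keep a planar spray smooth.

The case $\al=2$ is well understood. Global weak solutions were constructed by Boudin, Desvillettes, Grandmont and Moussa \cite{BDGM}. In two dimensions, Yu \cite{Yu} obtained global well-posedness for large data, Han-Kwan, Miot, Moussa and Moyano \cite{HMMM} proved uniqueness of weak solutions, and Danchin and Shou \cite{DS} studied the large-time behavior. When a Brownian term $\De_vf$ is added to the kinetic equation, large 2D solutions are globally regular by the work of Chae, Kang and Lee \cite{CKL}; see \cite{De} for recent extensions. All of these results use the full Laplacian. Its energy inequality places $u$ in $L^2_tH^1_x$, within a logarithm of the space $L^2_tL^\infty_x$ that controls the particle velocities.

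Much less is known with weaker dissipation. For inviscid sprays, classical solutions have been constructed locally in time \cite{BD}, and globally near a Maxwellian when the Brownian term is present \cite{CDM,Ni}. We know of no large-data regularity theorem for \eqref{VNS} with any $\al<2$.

Two considerations single out the exponent $\al=1$. First, the $L^2$ estimate for \eqref{vort} requires $F\in L^2_t\dot H^{1-\al/2}_x$, whereas velocity averaging gains only half a derivative, even for free transport \cite{GLPS}. Second, a bounded force can be expected to produce a velocity with $\al$ derivatives, and $\al=1$ is the last value for which the particles move in a log-Lipschitz field. Accordingly we call $\al>1$ subcritical, $\al=1$ critical and $\al<1$ supercritical. Our result settles the subcritical and the critical cases.

\begin{thm}\label{main}
Let $\nu>0$, $1\le\al<2$, and let $m\ge4$ be an integer. Assume that $u_0\in H^m(\R^2)$ is divergence free, that $0\le f_0\in L^1(\R^4)\cap H^m(\R^4)$, and that $f_0(x,v)=0$ for $|v|>R_0$, for some $R_0>0$. Then \eqref{VNS} has a unique global solution such that, for every $T>0$,
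$$
u\in C([0,T];H^m(\R^2)),\qquad f\in C([0,T];L^1(\R^4)\cap H^m(\R^4)),
$$
and the support of $f$ in $v$ is bounded on $[0,T]$.
\end{thm}

We do not claim that singularities occur for $\al<1$. The supercritical and the inviscid problems remain open.

Let us describe the proof. For $\al=1$ the energy inequality gives only $u\in L^\infty_tL^2_x\cap L^2_tH^{1/2}_x$. This is half a derivative short of $L^2_tL^\infty_x$, so the logarithmic arguments available for $\al=2$ do not apply. The vorticity, the particle velocities and the regularity of $F$ have to be estimated simultaneously. The outcome is the following proposition, which is the heart of the paper.

\begin{prop}\label{prop:H1}
Let $1\le\al<2$ and $0<T\le T_0$. Let $(u,f)$ be a solution of \eqref{VNS} on $[0,T]$ in the class of Theorem \ref{main}. Then
$$
\sup_{0\le t\le T}\|u(t)\|_{H^1}^2+\int_0^T\big(\|u\|_{H^{3/2}}^2+\|F\|_{\Hh}^2\big)\,dt\le C,
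$$
and $f(t,x,v)=0$ for $|v|>C$. The constant $C$ depends only on $\nu$, $\al$, $T_0$, $R_0$, $\|u_0\|_{H^1}$ and $\|f_0\|_{L^1\cap L^\infty}$.
\end{prop}

There are two difficulties. The first concerns derivatives. If $\na_v\cdot(uf)$ is treated as a source, the averaging lemma of DiPerna and Lions \cite{DL} gains only a quarter of a derivative. The full half is known for smooth forces \cite{GG,BJ}, but we need a bound that involves no more than $\|\na u\|_{L^2}$. We use the energy method of Ars\'enio and Lerner \cite{AL} and of Jabin, Lin and Tadmor \cite{JLT}, with a variant of the multiplier of \cite{AL} truncated to a cone in frequency. The force term then enters only through a commutator of Calder\'on type.

The second difficulty concerns size. Write $X$ for the $L^2_t\Hh_x$ norm of $F$. The drag contains the product of $u$ with the particle density, and $\sup_t\|u\|_{H^1}$ may be as large as $X$. Thus a product estimate cannot give a bound for $X$ which is sublinear in $X$. We separate slow and fast particles. For the slow ones we apply the averaging estimate to the combined quantity $uf$, and use the fluid equation to control its source. The fast ones have small mass, and for them we use the enstrophy as a weight in time. Placing the threshold at $|v|=X^{3/10}$ leads to
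$$
X^2\le CX^{19/10}\log X,
$$
which proves Proposition \ref{prop:H1}. A frequency-localized maximum principle then shows that $u$ is log-Lipschitz, and an argument of Beale--Kato--Majda type \cite{BKM} gives Theorem \ref{main}.

Section \ref{sec:pre} collects the tools: the Littlewood--Paley decomposition, two commutator estimates, the averaging estimate and the basic bounds for \eqref{VNS}. Proposition \ref{prop:H1} and Theorem \ref{main} are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

We write $A\lesssim B$ for $A\le CB$. For a function of $x$, $\|\cdot\|_p$ is the norm of $L^p(\R^2)$. For a function $g(x,v)$, $\|g\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2(\R^4)$, and
$$
|g|_v(x)=\|g(x,\cdot)\|_{L^2(\R^2_v)},\qquad
\|g\|_{4,2}=\big\||g|_v\big\|_4,\qquad
\rho[g]=\int_{\R^2}g\,dv.
$$
The Fourier variables dual to $x$ and $v$ are $k$ and $\xi$, and
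$$
\widehat g(k,\xi)=\iint e^{-i(k\cdot x+\xi\cdot v)}g(x,v)\,dx\,dv .
$$
The standard facts in the next two subsections can be found in \cite{BCD,Gr}.

\subsection{Littlewood--Paley decomposition and Besov spaces}

Fix a smooth radial function $\varphi$ on $\R^2$ with $0\le\varphi\le1$, equal to $1$ on $\{|k|\le1\}$ and to $0$ on $\{|k|\ge2\}$. Let $P_N$ be the multiplier in $x$ with symbol $\varphi(k/N)$. For $j\in\mathbb Z$ set
$$
S_j=P_{2^j},\qquad \De_j=S_j-S_{j-1},\qquad \widetilde\De_j=S_{j+2}-S_{j-3}.
$$
The symbol of $\De_j$ is supported in $\{2^{j-1}\le|k|\le2^{j+1}\}$, and that of $\widetilde\De_j$ equals $1$ on $\{2^{j-2}\le|k|\le2^{j+2}\}$. We only need the Besov spaces $B^s=B^s_{\infty,\infty}(\R^2)$, with
$$
\|h\|_{B^s}=\|S_0h\|_\infty+\sup_{j\ge1}2^{js}\|\De_jh\|_\infty .
$$
Recall that $L^\infty\subset B^0$, that $B^{1/2}$ is the H\"older space $C^{1/2}$, and that $H^{3/2}\subset B^{1/2}$.

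Let $M$ be the Hardy--Littlewood maximal operator in $x$. The Fefferman--Stein maximal inequality and the Littlewood--Paley inequality for functions with values in the Hilbert space $L^2(\R^2_v)$ give
\begin{equation}\label{FS}
\Big\|\Big(\sum_{j\in\mathbb Z}\big(M|\widetilde\De_jg|_v\big)^2\Big)^{1/2}\Big\|_4\lesssim\|g\|_{4,2}.
\end{equation}

\subsection{Functional inequalities and a maximum principle}

On $\R^2$ we have
\begin{gather}
\|h\|_4^2\lesssim\|h\|_{\Hh}^2\lesssim\|h\|_2\|\na h\|_2,\label{lady}\\
\|h\|_\infty^2+\|h\|_{H^1}^2\lesssim\|h\|_{H^{1/2}}\|h\|_{H^{3/2}},\label{agmon}\\
\|P_Nh\|_\infty^2\lesssim(\log N)\,\|h\|_{H^1}^2\qquad(N\ge2).\label{logN}
\end{gather}
The Kato--Ponce inequality (see \cite{GO}) states that
$$
\|\La^{1/2}(ah)\|_2\lesssim\|a\|_\infty\|\La^{1/2}h\|_2+\|\La^{1/2}a\|_4\|h\|_4 .
$$
Together with \eqref{lady}, it implies
\begin{equation}\label{prod}
\|ah\|_{\Hh}\lesssim\big(\|a\|_\infty+\|\na a\|_2\big)\|h\|_{\Hh}.
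\end{equation}

The next lemma is due to Wang and Zhang \cite{WZ}; see also \cite{CV}. We include a short proof.

\begin{lemma}\label{le:max}
Let $0<\al<2$ and $h=\De_jh_0$ with $h_0\in L^2(\R^2)$ real. If $h(\bar x)=\|h\|_\infty$, then $\La^\al h(\bar x)\ge c\,2^{j\al}\|h\|_\infty$, where $c=c(\al)>0$.
\end{lemma}

\begin{proof}
Take a Schwartz function $\theta\ge0$ with integral $1$ and with Fourier transform supported in $\{|k|<1/2\}$. Put $\theta_j(y)=2^{2j}\theta(2^jy)$. Then $\theta_j*h=0$ and $2^{j\al}\theta_j(y)\lesssim|y|^{-2-\al}$. Since $h(\bar x)-h(\bar x-y)\ge0$,
\begin{align*}
\La^\al h(\bar x)&=c_\al\int\frac{h(\bar x)-h(\bar x-y)}{|y|^{2+\al}}\,dy\\
&\ge c\,2^{j\al}\int\big(h(\bar x)-h(\bar x-y)\big)\theta_j(y)\,dy=c\,2^{j\al}h(\bar x).\qedhere
\end{align*}
\end{proof}

\subsection{Commutator estimates}

The first estimate is a vector-valued form of Calder\'on's commutator theorem \cite{Cal}. It requires no regularity of the symbol in $\xi$.

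\begin{lemma}\label{le:comm}
Let $b(k,\xi)$ be real, measurable, and smooth in $k\ne0$. Assume that $b(-k,-\xi)=-b(k,\xi)$ and
$$
|\pp_k^\gamma b(k,\xi)|\le\kappa\,|k|^{1-|\gamma|}\qquad\text{for }|\gamma|\le10 .
$$
Let $B$ be the multiplier with symbol $ib$. Then, for real $a\in H^3(\R^2_x)$ and real $g\in H^1(\R^4)$,
$$
|\langle ag,Bg\rangle|\lesssim\kappa\,\|\na a\|_2\,\|g\|_{4,2}^2 .
$$
\end{lemma}

\begin{proof}
We may take $\kappa=1$. The operators $B_j=B\De_j$ are skew-adjoint and preserve real functions. Each $B_j$ is a convolution in $x$ with a kernel $K_j(y)$ whose values are Fourier multipliers in $v$. Integration by parts in $k$ and Plancherel's theorem in $v$ show that
\begin{equation}\label{kernel}
\|K_j(y)\|_{L^2_v\to L^2_v}\lesssim2^{3j}(1+2^j|y|)^{-10}.
\end{equation}
Put $g_j=\widetilde\De_jg$, $a_j=S_{j-4}a$ and $a^j=a-a_j$. We have $B_jg=B_jg_j$, and the $x$-frequencies of $a_jB_jg_j$ lie in $\{2^{j-2}\le|k|\le2^{j+2}\}$. Hence
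$$
\langle ag,Bg\rangle=\sum_{j\in\mathbb Z}\Big(\langle a_jg_j,B_jg_j\rangle+\langle a^jg,B_jg_j\rangle\Big).
$$
Let $\mathcal G=\big(\sum_j(M|g_j|_v)^2\big)^{1/2}$, so that $\|\mathcal G\|_4\lesssim\|g\|_{4,2}$ by \eqref{FS}.

\smallskip\noindent
{\bf Low frequencies of $a$.} By skew-adjointness,
$$
\langle a_jg_j,B_jg_j\rangle=\tfrac12\langle g_j,[a_j,B_j]g_j\rangle .
$$
The function $\na a_j$ is the convolution of $\na a$ with a Schwartz kernel at scale $2^{-j}$. Therefore $|\na a_j(x-z)|\lesssim(1+2^j|z|)^3M(\na a)(x)$, and
$$
|a_j(x)-a_j(x-y)|\lesssim2^{-j}(1+2^j|y|)^4M(\na a)(x).
$$
In view of \eqref{kernel}, this gives $\big|[a_j,B_j]g_j\big|_v\lesssim M(\na a)\,M|g_j|_v$. Consequently,
$$
\sum_j|\langle a_jg_j,B_jg_j\rangle|\lesssim\int M(\na a)\,\mathcal G^2\,dx\lesssim\|\na a\|_2\|g\|_{4,2}^2 .
$$

\smallskip\noindent
{\bf High frequencies of $a$.} By \eqref{kernel}, $|B_jg_j|_v\lesssim2^jM|g_j|_v$. The frequencies of $a^j$ satisfy $|k|\ge2^{j-4}$, so $\sum_j4^j\|a^j\|_2^2\lesssim\|\na a\|_2^2$. By the Cauchy--Schwarz and H\"older inequalities,
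\[
\sum_j|\langle a^jg,B_jg_j\rangle|\lesssim\int\Big(\sum_j4^j|a^j|^2\Big)^{1/2}|g|_v\,\mathcal G\,dx\lesssim\|\na a\|_2\|g\|_{4,2}^2 .\qedhere
\]
\end{proof}

The second estimate is a standard one for transport equations.

\begin{lemma}\label{le:trans}
Let $0\le s\le\frac12$, $j\ge1$, and $u,h\in H^3(\R^2)$ with $\na\cdot u=0$. Then
$$
\|[\De_j,u\cdot\na]h\|_\infty\lesssim2^{(\frac12-s)j}\|u\|_{B^{1/2}}\|h\|_{B^s}.
$$
\end{lemma}

\begin{proof}
Normalize $\|u\|_{B^{1/2}}=\|h\|_{B^s}=1$ and write
$$
h=S_{j-4}h+h'+\sum_{l\ge j+4}\De_lh,\qquad\|h'\|_\infty\lesssim2^{-js}.
$$
By the frequency supports, the first part contributes $\De_j\big((u-S_{j-4}u)\cdot\na S_{j-4}h\big)$, which is $O(2^{-j/2}2^{(1-s)j})$. If $\Phi_j$ is the kernel of $\De_j$, the second part contributes
$$
\int\na\Phi_j(y)\cdot\big(u(x-y)-u(x)\big)h'(x-y)\,dy=O(2^{j/2}2^{-js}).
$$
Finally, $\De_lh$ contributes $\na\cdot\De_j\big((u-S_{l-4}u)\De_lh\big)=O(2^j2^{-(\frac12+s)l})$. Summing over $l\ge j+4$ finishes the proof.
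\end{proof}

\subsection{Velocity averages}

Given a vector field $u(t,x)$, let
$$
\cT g=\pp_tg+v\cdot\na_xg+\na_v\cdot\big((u-v)g\big).
$$
The explicit dependence on $r$ and the free parameter $\lambda$ in the next lemma are both needed later.

\begin{lemma}\label{le:avg}
Let $u\in C([0,T];H^3(\R^2))$. Let
$$
g\in C([0,T];H^1(\R^4))\cap C^1([0,T];L^2(\R^4))
$$
be real and vanish for $|v|>r$. Then, for every $\lambda\ge1$,
\begin{align*}
\int_0^T\|\rho[g]\|_{\Hh}^2\,dt\le Cr\Big\{&\sup_{[0,T]}\|g\|^2+\lambda\int_0^T\|g\|^2\,dt\\
&+\frac1\lambda\int_0^T\|\na u\|_2\|g\|_{4,2}^2\,dt+\int_0^T\|g\|\,\|\cT g\|\,dt\Big\},
\end{align*}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Denote the expression in braces by $Q$. For $n=1,2$ define
$$
\mu_n(k,\xi)=\frac{k_n}{|k|}\,\sgn(\xi_n)\,\varphi\Big(\frac{\lambda\xi}{|k|}\Big).
$$
This symbol is real, even and bounded by $1$. The corresponding operator $A_n$ is therefore self-adjoint, preserves real functions and has norm at most $1$ on $L^2(\R^4)$. In Fourier variables,
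$$
\pp_t\widehat g=(k-\xi)\cdot\na_\xi\widehat g+\widehat{\cT g}-\widehat{u\cdot\na_vg}.
$$
Thus $I_n(t)=\iint\mu_n|\widehat g|^2\,dk\,d\xi$ satisfies
\begin{equation}\label{In}
\begin{split}
I_n'={}&\iint\mu_n\,(k-\xi)\cdot\na_\xi|\widehat g|^2\,dk\,d\xi\\
&+2(2\pi)^4\Big(\langle\cT g,A_ng\rangle+\sum_{l=1}^2\langle u_lg,\pp_{v_l}A_ng\rangle\Big).
\end{split}
\end{equation}

For almost every $k$ the function $\widehat g(k,\cdot)$ is smooth, and $\mu_n(k,\cdot)$ has compact support. So we may integrate by parts in $\xi$ in the first term. In the sense of distributions,
$$
\na_\xi\cdot\big((k-\xi)\mu_n\big)=\frac{2k_n^2}{|k|}\,\varphi\Big(\frac{\lambda\xi}{|k|}\Big)\,\delta(\xi_n)+e_n(k,\xi),\qquad|e_n|\lesssim\lambda .
$$
To handle the last term of \eqref{In}, note that $|\xi|\le2|k|/\lambda$ on the support of $\mu_n$. Hence $b=\xi_l\mu_n$ satisfies the hypotheses of Lemma \ref{le:comm} with $\kappa=C/\lambda$, and
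$$
|\langle u_lg,\pp_{v_l}A_ng\rangle|\lesssim\lambda^{-1}\|\na u\|_2\|g\|_{4,2}^2 .
$$
We now integrate \eqref{In} in time and use $|I_n|\lesssim\|g\|^2$. For $n=1$ the result is
\begin{equation}\label{trace}
\int_0^T\!\!\int_{\R^2}\frac{k_1^2}{|k|}\int_{|\eta|\le|k|/\lambda}\big|\widehat g\big(k,(0,\eta)\big)\big|^2\,d\eta\,dk\,dt\lesssim Q .
\end{equation}

It remains to pass from this trace to $\widehat g(k,0)$, which is the Fourier transform of $\rho[g]$. Let $\widetilde g(k,v)$ be the Fourier transform of $g$ in $x$ alone. For fixed $t$ and $k$ set $G(v_2)=\int\widetilde g(k,v)\,dv_1$. Then $G$ is supported in $[-r,r]$, its Fourier transform is $\widehat G(\eta)=\widehat g(k,(0,\eta))$, and $\|G\|_{L^2(\R)}^2\le2r\int|\widetilde g(k,v)|^2dv$. Moreover,
$$
\widehat g(k,0)=\int_{-r}^rG\,dv_2=\frac1\pi\int_\R\widehat G(\eta)\,\frac{\sin r\eta}{\eta}\,d\eta .
$$
Split the last integral at $|\eta|=|k|/\lambda$ and apply the Cauchy--Schwarz inequality to each part. Since $\int\eta^{-2}\sin^2(r\eta)\,d\eta=\pi r$, we find
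$$
|\widehat g(k,0)|^2\lesssim r\int_{|\eta|\le|k|/\lambda}|\widehat G(\eta)|^2\,d\eta+\frac{\lambda r}{|k|}\int|\widetilde g(k,v)|^2\,dv .
$$
Multiplying by $k_1^2/|k|$ and using \eqref{trace} yields
$$
\int_0^T\!\!\int_{\R^2}\frac{k_1^2}{|k|}\,|\widehat g(k,0)|^2\,dk\,dt\lesssim rQ .
$$
The choice $n=2$ gives the same bound with $k_2$ in place of $k_1$. The lemma follows by adding the two.
\end{proof}

\subsection{Local solutions and basic bounds}

Along the characteristics $\dot x=v$, $\dot v=u(t,x)-v$, the function $e^{-2t}f$ is constant. Therefore
\begin{equation}\label{char}
0\le f\le e^{2t}\|f_0\|_{L^\infty},\qquad f(t,x,v)=0\quad\text{for }|v|>R_0+\int_0^t\|u\|_\infty\,d\tau .
\end{equation}
Estimating the Lipschitz constant of the characteristic flow gives
\begin{equation}\label{gradf}
\|\na_{x,v}f(t)\|_{L^\infty}\le\|\na_{x,v}f_0\|_{L^\infty}\exp\Big(C\int_0^t(1+\|\na u\|_\infty)\,d\tau\Big).
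\end{equation}

Suppose that $f$ vanishes for $|v|>R$. Then $E_m=\|u\|_{H^m}^2+\|f\|_{H^m}^2$ obeys
\begin{equation}\label{Em}
E_m'\le C(R,m)\big(1+\|u\|_{W^{1,\infty}}+\|f\|_{W^{1,\infty}}\big)E_m .
\end{equation}
Indeed, the commutator of $v\cdot\na_x-v\cdot\na_v$ with a derivative of order at most $m$ is a constant coefficient operator of order at most $m$. In the term $u\cdot\na_vf$ we may replace $u$ by $u(x)\varphi(v/R)$ and apply the usual commutator inequality in $H^m(\R^4)$. The term $u\cdot\na u$ is treated as for the Euler equations, and
$$
\|F\|_{H^m}\le C(R,m)\big((1+\|u\|_\infty)\|f\|_{H^m}+\|f\|_{L^\infty}\|u\|_{H^m}\big).
$$

For $m\ge4$, $H^m$ embeds in $W^{1,\infty}$ on both $\R^2$ and $\R^4$. Thus \eqref{char}, \eqref{Em} and the $L^2$ estimate for the difference of two solutions give local well-posedness by the classical energy method; see \cite{MB}, and \cite{BD} for sprays. More precisely, there is a unique solution in the class of Theorem \ref{main} on a maximal interval $[0,T^*)$, and $E_m$ is unbounded if $T^*<\infty$. By the equations, $\pp_tu\in C_tH^{m-2}$ and $\pp_tf\in C_tH^{m-1}$.

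The solution satisfies the energy identity
$$
\frac12\frac{d}{dt}\Big(\|u\|_2^2+\iint|v|^2f\,dx\,dv\Big)+\nu\|\La^{\al/2}u\|_2^2+\cD=0,
$$
where
$$
\cD(t)=\iint|v-u|^2f\,dx\,dv .
$$
Optimizing over $s>0$ in $\rho[f]\le\pi s^2\|f\|_{L^\infty}+s^{-2}\int|v|^2f\,dv$, we also get $\rho[f]^2\lesssim\|f\|_{L^\infty}\int|v|^2f\,dv$. Hence, for $\al\ge1$ and $T\le T_0$,
\begin{equation}\label{basic}
\begin{split}
\sup_{[0,T]}\Big(\|u\|_2+\|f\|_{L^\infty}+\iint|v|^2f\,dx\,dv+\|\rho[f]\|_2\Big)&\le C,\\
\int_0^T\big(\|u\|_{H^{1/2}}^2+\cD\big)\,dt&\le C,
\end{split}
\end{equation}
with $C$ as in Proposition \ref{prop:H1}.

\section{On the $H^1$ bound for $u$}\label{sec:proof}

We first prove Proposition \ref{prop:H1} and then deduce Theorem \ref{main}. Lemma \ref{le:avg} will be applied to products $g=\phi f$, with several weights $\phi(t,x,v)$. Since $\cT f=0$,
\begin{equation}\label{source}
\cT(\phi f)=f\,\big(\pp_t\phi+v\cdot\na_x\phi+(u-v)\cdot\na_v\phi\big).
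\end{equation}
We repeatedly use $f^2\lesssim f$, and in particular $\|(u-v)f\|\lesssim\cD^{1/2}$.

\begin{proof}[Proof of Proposition \ref{prop:H1}]
Implicit constants depend only on the quantities listed in the proposition. Define $X\ge2$ and $w\ge1$ by
$$
X^2=4+\int_0^T\|F\|_{\Hh}^2\,dt,\qquad w(t)=1+\|\om(t)\|_2^2=1+\|\na u(t)\|_2^2 .
$$
The number $X$ is finite and $w$ is of class $C^1$. Our aim is to show that $X\lesssim1$.

\smallskip\noindent
{\bf Bounds for the fluid in terms of $X$.} From \eqref{vort},
$$
\Big|\frac12w'+\nu\|\La^{\al/2}\om\|_2^2\Big|=\Big|\int\om\,\curl F\,dx\Big|\lesssim\|\om\|_{\Hh}\|F\|_{\Hh}.
$$
Because $\al\ge1$, we have $\|\om\|_{\Hh}\lesssim\|\om\|_2+\|\La^{\al/2}\om\|_2$. Young's and Gronwall's inequalities bound the first two terms below, and the same differential inequality then bounds the third:
\begin{equation}\label{ens}
\sup_{[0,T]}w+\int_0^T\|u\|_{H^{1+\al/2}}^2\,dt+\int_0^T|w'|\,dt\lesssim X^2 .
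\end{equation}
Interpolation with the energy gives smaller powers of $X$. Indeed, by \eqref{agmon}, \eqref{basic} and \eqref{ens},
\begin{equation}\label{interp}
\int_0^T\big(w+\|u\|_\infty^2\big)\,dt\lesssim X,\qquad\int_0^T\big(\|\na u\|_2+\|u\|_\infty\big)\,dt\lesssim X^{1/2}.
\end{equation}
It follows from \eqref{char} that, on $[0,T]$,
\begin{equation}\label{Rdef}
f(t,x,v)=0\quad\text{for }|v|>R:=C_1X^{1/2},
\end{equation}
with $C_1\lesssim1$. In particular $\|F\|_2\le\|\rho[f]\|_\infty^{1/2}\cD^{1/2}\lesssim X^{1/2}\cD^{1/2}$. We apply the Leray projector to the fluid equation and recall that $\al\le1+\al/2$. This gives
\begin{equation}\label{ut}
\int_0^T\|\pp_tu\|_2\,dt\lesssim\int_0^T\big(\|u\|_\infty\|\na u\|_2+\|\La^\al u\|_2+\|F\|_2\big)\,dt\lesssim X .
\end{equation}

\smallskip\noindent
{\bf Decomposition of the drag.} Set
$$
V=X^{3/10},\qquad\chi(v)=\varphi(v/V),\qquad u^\flat=P_{X^4}u,\qquad u^\sharp=u-u^\flat .
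$$
The parameters $V$ and $X$ do not depend on time. We write
\begin{equation}\label{split}
\begin{split}
F&=\rho[vf]-\rho[u^\sharp f]-\rho[\chi u^\flat f]-u^\flat\rho[(1-\chi)f]\\
&=:F_1-F_2-F_3-F_4,
\end{split}
\end{equation}
and estimate $J_i=\int_0^T\|F_i\|_{\Hh}^2\,dt$ for each $i$. For vector-valued $g$, Lemma \ref{le:avg} is applied to each component.

\smallskip\noindent
{\bf The particle momentum.} Let $g=vf$, so that $\cT g=(u-v)f$ by \eqref{source}. From \eqref{basic} and \eqref{Rdef},
$$
\|g\|\lesssim1,\qquad\|g\|_{4,2}^2\lesssim R^2\|\rho[f]\|_2\lesssim X,\qquad\|\cT g\|\lesssim\cD^{1/2}.
$$
Lemma \ref{le:avg} with $r=R$ and $\lambda=X^{3/4}$, together with \eqref{interp}, gives
\begin{equation}\label{J1}
J_1\lesssim X^{1/2}\big(X^{3/4}+X^{-3/4}X^{3/2}\big)\lesssim X^{5/4}.
\end{equation}

\smallskip\noindent
{\bf High frequencies of $u$.} Let $g=u^\sharp f$. By \eqref{ens} and \eqref{lady},
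$$
\|u^\sharp\|_2\lesssim X^{-4}\|\na u\|_2\lesssim X^{-3},\qquad\|u^\sharp\|_4^2\lesssim X^{-2}.
$$
Since $|f|_v\lesssim R$, we obtain $\|g\|\lesssim X^{-5/2}$ and $\|g\|_{4,2}^2\lesssim X^{-1}$. Next, $\cT g=(\pp_tu^\sharp+v\cdot\na u^\sharp)f$. Thus \eqref{interp} and \eqref{ut} imply
$$
\int_0^T\|\cT g\|\,dt\lesssim R\int_0^T\big(\|\pp_tu\|_2+R\|\na u\|_2\big)\,dt\lesssim X^{3/2}.
$$
Lemma \ref{le:avg} with $r=R$ and $\lambda=1$ gives
\begin{equation}\label{J2}
J_2\lesssim X^{1/2}\big(X^{-5}+X^{-1/2}+X^{-1}\big)\lesssim1 .
\end{equation}

\smallskip\noindent
{\bf Slow particles.} Let $g=\chi u^\flat f$, which vanishes for $|v|>2V$. We have $|\chi f|_v\lesssim V$, and the operators $P_N$ are uniformly bounded on every $L^p$. Hence $\|g\|\lesssim V$ and $\|g\|_{4,2}^2\lesssim V^2\|u\|_4^2$. By \eqref{lady}, \eqref{basic} and \eqref{ens},
$$
\int_0^T\|\na u\|_2\|g\|_{4,2}^2\,dt\lesssim V^2X\int_0^T\|u\|_{H^{1/2}}^2\,dt\lesssim V^2X .
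$$
According to \eqref{source},
$$
\cT g=\chi\,(\pp_tu^\flat+v\cdot\na u^\flat)f+u^\flat\,\big((u-v)\cdot\na\chi\big)f .
$$
Using \eqref{basic}, \eqref{interp}, \eqref{ut} and $1\le V\le X^{1/2}$, we find
\begin{align*}
\int_0^T\|\cT g\|\,dt&\lesssim\int_0^T\big(V\|\pp_tu\|_2+V^2\|\na u\|_2+V^{-1}\|u\|_\infty\cD^{1/2}\big)\,dt\\
&\lesssim VX .
\end{align*}
Lemma \ref{le:avg} with $r=2V$ and $\lambda=1$ gives
\begin{equation}\label{J3}
J_3\lesssim V\big(V^2+V^2X\big)\lesssim X^{19/10}.
\end{equation}

\smallskip\noindent
{\bf Fast particles.} By \eqref{logN} and \eqref{basic},
$$
\|u^\flat\|_\infty^2+\|\na u^\flat\|_2^2\lesssim w\log X .
$$
The product estimate \eqref{prod} therefore shows that
\begin{equation}\label{J4a}
J_4\lesssim\log X\int_0^T\|\rho[g]\|_{\Hh}^2\,dt,\qquad g=w^{1/2}(1-\chi)f .
\end{equation}
The function $1-\chi$ vanishes for $|v|\le V$. So the bound on the kinetic energy in \eqref{basic} yields $\|(1-\chi)f\|^2\lesssim V^{-2}$, and
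$$
\|g\|^2\lesssim wV^{-2},\qquad\|g\|_{4,2}^2\lesssim w\|\rho[f]\|_2\lesssim w .
$$
It follows from \eqref{ens} and \eqref{interp} that
$$
\sup_{[0,T]}\|g\|^2\lesssim\frac{X^2}{V^2},\qquad
\int_0^T\|g\|^2\,dt\lesssim\frac X{V^2},\qquad
\int_0^T\|\na u\|_2\|g\|_{4,2}^2\,dt\lesssim X^2 .
$$
By \eqref{source},
$$
\cT g=\frac{w'}{2w}\,g-w^{1/2}\big((u-v)\cdot\na\chi\big)f .
$$
Thus \eqref{basic} and \eqref{ens} imply
$$
\int_0^T\|g\|\,\|\cT g\|\,dt\lesssim V^{-2}\int_0^T\big(|w'|+w\,\cD^{1/2}\big)\,dt\lesssim\frac{X^2}{V^2}.
$$
We apply Lemma \ref{le:avg} with $r=R$ and $\lambda=X$, and insert the result in \eqref{J4a}:
\begin{equation}\label{J4}
J_4\lesssim X^{1/2}\big(X^2V^{-2}+X\big)\log X\lesssim X^{19/10}\log X .
\end{equation}

\smallskip\noindent
{\bf Conclusion.} Combining \eqref{split} with \eqref{J1}, \eqref{J2}, \eqref{J3} and \eqref{J4}, we arrive at
$$
X^2\lesssim X^{19/10}\log X .
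$$
Hence $X\lesssim1$. The proposition now follows from \eqref{basic}, \eqref{ens} and \eqref{Rdef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u,f)$ be the maximal solution, and suppose that $T^*<\infty$. Implicit constants may now depend on $\nu$, $\al$, $T^*$ and the data, but not on $t<T^*$. Proposition \ref{prop:H1} with $T_0=T^*$ shows that the support of $f$ in $v$ stays in a fixed ball and that
\begin{equation}\label{H32}
\int_0^{T^*}\|u\|_{H^{3/2}}^2\,dt<\infty .
\end{equation}

\smallskip\noindent
{\bf A Besov estimate for the vorticity.} Let $s\in\{0,\frac12\}$ and $Y_s(t)=\|\om(t)\|_{B^s}$. For $j\ge1$, the function $\om_j=\De_j\om$ solves
$$
\pp_t\om_j+u\cdot\na\om_j+\nu\La^\al\om_j=\De_j\curl F-[\De_j,u\cdot\na]\om .
$$
It tends to zero as $|x|\to\infty$, and $\|\om_j(t)\|_\infty$ is locally Lipschitz in $t$. We evaluate the equation at a point where $|\om_j|$ is largest, and apply Lemmas \ref{le:max} and \ref{le:trans}. As $2^{j\al}\ge2^j$, we obtain, for almost every $t$,
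$$
\frac d{dt}\|\om_j\|_\infty+c\,2^j\|\om_j\|_\infty\lesssim2^{(1-s)j}\|F\|_{B^s}+2^{(\frac12-s)j}\|u\|_{H^{3/2}}Y_s .
$$
Integrate this inequality. In the last term use the Cauchy--Schwarz inequality in time, noting that $2^{j/2}e^{-c2^jt}$ is bounded in $L^2(0,\infty)$ uniformly in $j$. Since also $\|S_0\om\|_\infty\lesssim\|u\|_2\lesssim1$, we get
$$
Y_s(t)^2\lesssim1+\sup_{[0,t]}\|F\|_{B^s}^2+\int_0^t\|u\|_{H^{3/2}}^2Y_s^2\,d\tau .
$$
By \eqref{H32} and Gronwall's inequality,
\begin{equation}\label{Ys}
\sup_{[0,t]}Y_s\lesssim1+\sup_{[0,t]}\|F\|_{B^s}.
\end{equation}

\smallskip\noindent
{\bf The log-Lipschitz bound.} The functions $\rho[f]$ and $\rho[vf]$ are bounded, so $\|F\|_{B^0}\lesssim1+\|u\|_\infty$. The Biot--Savart law gives $\|\De_ju\|_\infty\lesssim2^{-j}\|\om_j\|_\infty$. By Bernstein's inequality, for every integer $J\ge1$,
$$
\|u\|_\infty\lesssim2^J\|u\|_2+2^{-J}Y_0 .
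$$
We insert this in \eqref{Ys} with $s=0$ and fix $J$ large enough to absorb the last term. It follows that $Y_0\lesssim1$, and hence that $\|u\|_{B^{1/2}}\lesssim1$.

\smallskip\noindent
{\bf The Lipschitz bound.} Since $u$ is bounded in $C^{1/2}$ and $F=\rho[vf]-u\rho[f]$,
$$
\|F\|_{B^{1/2}}\lesssim1+\|\na_xf\|_{L^\infty}.
$$
Let $U(t)=\int_0^t\|\na u\|_\infty\,d\tau$. Then \eqref{gradf} and \eqref{Ys} show that $Y_{1/2}(t)\lesssim e^{CU(t)}$. For every integer $J\ge1$,
$$
\|\na u(t)\|_\infty\lesssim\|u\|_2+JY_0+2^{-J/2}Y_{1/2}\lesssim J+2^{-J/2}e^{CU(t)}.
$$
Choosing $J$ comparable to a large multiple of $1+U(t)$ gives $U'\lesssim1+U$. Therefore $U$ and $\|\na u\|_\infty$ are bounded on $[0,T^*)$. By \eqref{char} and \eqref{gradf}, so is $\|f\|_{W^{1,\infty}}$. Now \eqref{Em} shows that $E_m$ is bounded on $[0,T^*)$, which contradicts the maximality of $T^*$. Thus $T^*=\infty$, and Theorem \ref{main} is proved.
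\end{proof}

\end{document}
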